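\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Zp}{Z^{\mathrm{pert}}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf Quantization of hyper-elliptic curves from topological recursion\\[2mm]
and the Airy equation}
\end{center}
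\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\noindent{\bf Abstract:}
Marchal and Orantin showed that the non-perturbative wave functions of the topological
recursion on a hyper-elliptic curve solve a second order differential equation with explicit
rational coefficients. We give a short proof of their theorem. The central point is that the
equation is not singular at the branch points. We obtain it by writing the wave functions in
terms of an Airy series and its derivative, and comparing pole orders in two linear equations.
We also restore a term missing from one of the coefficients.

\tableofcontents

\section{Introduction}

The oldest example of a quantum curve comes from the work of Witten \cite{Witten} and
Kontsevich \cite{Kont} on the moduli space of curves. The topological recursion \cite{EO}
applied to $y^2=x$ computes their intersection numbers, and a suitable generating series of
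these numbers is a WKB solution of the Airy equation
\begin{equation}
\left(\hbar^2\partial_x^2-x\right)\psi=0 .
\end{equation}
The recursion thus turns a curve into a solution of the equation obtained by replacing $y$
with $\hbar\partial_x$. It is natural to ask for the same result for other curves.

For a large class of genus zero curves the answer is given in \cite{BouchardEynard}. In positive
genus the WKB series has to be replaced by its discrete Fourier transform with respect to the
periods, as proposed in \cite{Eyn09,EM,BE}. Iwaki \cite{Iwaki} proved that this works for the
elliptic curves attached to the first Painlev\'e equation, and Marchal and Orantin
\cite[Theorem 5.1]{MO} extended his result to hyper-elliptic curves. Eynard and Garcia-Failde
\cite{EGF} studied the same curves independently, and covers of higher degree were treated in
\cite{EGMO}. Recently, Guo and Zhang \cite{GZ} obtained quantum curves without apparent
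singularities in genus one by specializing to a zero of the partition function.

The delicate point in this subject is local. The terms of the wave functions have poles of growing
order at the branch points, and one must show that these poles cancel in the coefficients of the
differential equation. In \cite{Iwaki,MO,EGMO} this is done by constructing auxiliary
deformation equations and analysing their compatibility conditions, which form a non-linear system.
For a related local statement, Hock and Shadrin \cite{HS} rely on determinantal identities coming
from KP integrability (see \cite{ABDKS}).

In this article we prove the theorem of \cite{MO} by going back to the Airy equation. Near a
branch point we write the two wave functions, suitably normalized, as
\begin{equation}\label{eq-intro}
a\,\chi_\pm+b\,\hbar\dot\chi_\pm ,
\end{equation}
where $\chi_\pm$ are the two Airy series. The monodromy of the wave functions makes $a$ and $b$
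single-valued. The linear PDE satisfied by the wave functions then forces $a$ and $b$ to be
holomorphic, by a comparison of two integers. All Wronskians are therefore holomorphic at the
branch points, and the theorem follows from Cramer's rule and partial fractions. We need no
compatibility condition, no Wronskian with respect to the times, no addition formula for theta
functions and no integrability result.

Several ingredients are borrowed. The form \eqref{eq-intro} is the classical uniform expansion at
a turning point of an ordinary differential equation \cite{Langer}, \cite[Chapter 11]{Olver}; to
our knowledge it has not been used for the present purpose. The PDE is that of
\cite{Iwaki,MO,EGF}. We derive it from the loop equations as in \cite{EGF}, in one computation
modelled on the null vector equation of \cite{BPZ}. The use of a Fourier transform to obtain
constant monodromy is taken from \cite{ILT,Iwaki,MO}, and the compatibility arguments of
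\cite{Iwaki,MO} also end with a comparison of pole orders.

In Section \ref{sec-TR}, we fix the notation and state the standard properties of the recursion
that we use. Apart from classical facts on Riemann surfaces, they are our only input.
In Section \ref{sec-pert}, we prove the PDE. In Section \ref{sec-np}, we define the
non-perturbative wave functions and prove the main result, Theorem \ref{th-main}. Its statement
differs from that of \cite{MO} by one term in the coefficient $Q(x)$ at each finite pole.
In Section \ref{sec-ex}, an example shows that this term cannot be omitted.

\section{Spectral curves, topological recursion and deformations}\label{sec-TR}

\subsection{Initial data and coordinates}

Let $X_1,\dots,X_N\in\mathbb C$ be distinct and put $\cP=\{X_1,\dots,X_N,\infty\}$. Fix integers
$r_\nu\geq1$, $n_\infty\in\{0,1\}$ and $r_\infty\geq1+n_\infty$. Let $f$ be a rational function
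whose finite poles are the $X_\nu$, of order $2r_\nu$, whose finite zeros are simple, and which
behaves at infinity as a non-zero multiple of $x^{2r_\infty-4-n_\infty}$. The compact curve
$\Sigma$ defined by $y^2=f(x)$ is assumed connected, and has genus
\begin{equation}\label{eq-genus}
g=r_\infty+\sum_\nu r_\nu-3 .
\end{equation}
Its involution $y\mapsto-y$ is denoted by $\sigma$. By \emph{branch points} we mean the finite
zeros of $f$, and by \emph{ramification points} their preimages in $\Sigma$. Above $P\in\cP$ lie
two points $P^+$ and $\sigma P^+$, which coincide only if $P=\infty$ and $n_\infty=1$. As an
index, $X_\nu$ is abbreviated to $\nu$.

The \emph{times} $T_{P,l}$ are defined by the expansions
\begin{equation}\label{eq-times}
y=\begin{cases}
\sum_{l=1}^{r_\nu}T_{\nu,l}(x-X_\nu)^{-l}+O(1)&\text{at }X_\nu^+,\\[1mm]
-\sum_{l=1}^{r_\infty}T_{\infty,l}\,x^{l-2}+O(x^{-2})&\text{at }\infty^+\text{ if }n_\infty=0,\\[1mm]
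-\frac12\sum_{l=2}^{r_\infty}T_{\infty,l}\,x^{l-\frac52}+O(x^{-\frac32})&\text{at }\infty^+\text{ if }n_\infty=1.
\end{cases}
\end{equation}
Choose cycles $(\cA_i,\cB_i)_{i=1}^g$ forming a symplectic basis and avoiding the ramification
points and $x^{-1}(\cP)$. Let $\eta=(\eta_i)$ be the holomorphic forms normalized on the
$\cA$-cycles, $\tau$ their period matrix, and
\begin{equation}
\epsilon_i=\frac1{2\pi\ii}\oint_{\cA_i}y\,dx,\qquad \phi_i=\frac1{2\pi\ii}\oint_{\cB_i}y\,dx .
\end{equation}
Fixing the poles and the times leaves $g$ free coefficients in $f$, and the corresponding
variations of $y\,dx$ span the holomorphic forms. Hence $(X,T,\epsilon)$ are local coordinates on
the family of such curves. \emph{All derivatives with respect to them are taken at fixed $x$.}

We write $[F]_\nu$ for the principal part of a function $F$ at $X_\nu$, and $[F]_\infty$ for the
terms of non-negative degree of its expansion at infinity. A rational function with poles only in
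$\cP$ is equal to $\sum_P[F]_P$.

\subsection{Topological recursion}

\begin{definition}
Let $\om_{0,1}=y\,dx$, and let $\om_{0,2}$ be the fundamental bidifferential of $\Sigma$ with
vanishing $\cA$-periods. With $L=\{z_1,\dots,z_n\}$, set
\begin{equation}\label{eq-E}
\mathcal E_{h,n}(z;L)=\om_{h-1,n+2}(z,\sigma z,L)
+\sum_{\substack{h_1+h_2=h\\L_1\sqcup L_2=L}}
\om_{h_1,|L_1|+1}(z,L_1)\,\om_{h_2,|L_2|+1}(\sigma z,L_2),
\end{equation}
and let $\mathcal E^*_{h,n}$ be the same expression without the terms containing $\om_{0,1}$. For
$2h-1+n>0$,
\[
\om_{h,n+1}(z_0,L)=\sum\Res_z\frac{\int_{\sigma z}^z\om_{0,2}(z_0,\cdot)}{4\,\om_{0,1}(z)}\,
\mathcal E^*_{h,n}(z;L),
\]
the sum running over the ramification points. The $F_h=\om_{h,0}$ are the free energies of
\cite{EO}, with the signs for which (TR3) below holds.
\end{definition}

We use three standard properties of these forms.
\begin{itemize}
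\item[(TR1)] \cite{EO} For $2h-2+n>0$ and $n\geq1$, the form $\om_{h,n}$ is symmetric. It is a
finite sum of products of one-forms which are odd under $\sigma$, have poles only at the
ramification points, and have no residues and no $\cA$-periods. Moreover
\begin{equation}\label{eq-linear}
\om_{0,2}(z_1,z_2)+\om_{0,2}(z_1,\sigma z_2)=\frac{dx(z_1)\,dx(z_2)}{(x(z_1)-x(z_2))^2}.
\end{equation}
\item[(TR2)] (Loop equations, \cite{EO,BEO}.) For all $h,n\geq0$, the ratio
$\mathcal E_{h,n}(z;L)/dx(z)^2$ is holomorphic in $z$ at the ramification points.
\item[(TR3)] (Variations, \cite[Theorem 5.1 and Section 5.3]{EO}.) Let $\ell$ be a combination of
$\cB$-periods and of weighted residues above $\cP$, acting on the first variable. If a variation
$\delta$ of the curve satisfies $\delta\om_{0,1}=\ell(\om_{0,2})$, then
$\delta\om_{h,n}=\ell(\om_{h,n+1})$ for all $(h,n)\neq(0,0)$. In particular
$\partial_{\epsilon_i}\om_{h,n}=\oint_{\cB_i}\om_{h,n+1}$, and this last formula also holds for
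$(h,n)=(0,0)$.
\end{itemize}

\subsection{The deformation operator}

Let $\om$ be a one-form holomorphic above $P$. Define weighted residues $\langle\om\rangle_{P,k}$
by expanding $\om^\odd=\frac12(\om-\sigma^*\om)$ at $P^+$. In the three cases of
\eqref{eq-times}, the ratio $\om^\odd/dx$ is respectively
\begin{equation}\label{eq-brackets}
\sum_{k\geq2}\tfrac{k-1}2\langle\om\rangle_{\nu,k}(x-X_\nu)^{k-2},\qquad
-\sum_{k\geq2}\tfrac{k-1}2\langle\om\rangle_{\infty,k}\,x^{-k},\qquad
-\sum_{k\geq2}\left(k-\tfrac32\right)\langle\om\rangle_{\infty,k}\,x^{\frac12-k}.
\end{equation}
With this normalization, $\langle\om_{0,2}\rangle_{P,k}$ is the form without $\cA$-periods whose
singular part is the one multiplied by $T_{P,k}$ in $y\,dx$. So (TR3) gives
\begin{equation}\label{eq-var}
\partial_{T_{P,k}}\om_{h,n}=\langle\om_{h,n+1}\rangle_{P,k}\qquad\text{for }(h,n)\neq(0,0)
\end{equation}
and $2\leq k\leq r_P$. Differentiating \eqref{eq-times} with respect to $X_\nu$ shows that
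\eqref{eq-var} also holds for $P=X_\nu$ and $k=r_\nu+1$, provided that the vector field
$\partial_{T_{\nu,r_\nu+1}}$ is defined by
\begin{equation}\label{eq-extra}
\partial_{X_\nu}=\sum_{k=2}^{r_\nu+1}(k-1)\,T_{\nu,k-1}\,\partial_{T_{\nu,k}} .
\end{equation}

\begin{definition}
Let $\cD(x)=\sum_{P\in\cP}\cD_P(x)$, where
\begin{align*}
\cD_\nu(x)&=\sum_{k=2}^{r_\nu+1}U_{\nu,k}(x)\,\partial_{T_{\nu,k}},&
U_{\nu,k}(x)&=(k-1)\sum_{l=k-1}^{r_\nu}T_{\nu,l}\,(x-X_\nu)^{k-l-2},\\
\cD_\infty(x)&=\sum_{k=2}^{r_\infty-2}U_{\infty,k}(x)\,\partial_{T_{\infty,k}},&
U_{\infty,k}(x)&=\left(k-1-\tfrac{n_\infty}2\right)\sum_{l=k+2}^{r_\infty}T_{\infty,l}\,x^{l-k-2}.
\end{align*}
\end{definition}

This vector field annihilates $\epsilon$ and the residues $T_{P,1}$, and it commutes with the
$\partial_{\epsilon_i}$. Multiplying \eqref{eq-times} by \eqref{eq-brackets} gives
$[2y\,\om^\odd/dx]_P=\sum_kU_{P,k}\langle\om\rangle_{P,k}$. Hence, with $\xi=x(z_0)$,
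\begin{equation}\label{eq-D}
\cD(\xi)\,\om_{h,n}=\sum_{P\in\cP}\left[2y(z_0)\,\frac{\om^\odd_{h,n+1}(z_0,\cdot)}{d\xi}\right]_P
\qquad\text{for }(h,n)\neq(0,0).
\end{equation}
Integrating the case $(h,n)=(0,1)$ along $\cB_i$ gives
$\cD\,\partial_{\epsilon_i}F_0=\sum_P[2y\,\partial_{\epsilon_i}y]_P=\partial_{\epsilon_i}f$.
Therefore
\begin{equation}\label{eq-casimir}
f(x)-\cD(x)F_0\quad\text{does not depend on }\epsilon .
\end{equation}

\section{The perturbative wave functions}\label{sec-pert}

\subsection{Definitions}

Let $z\in\Sigma$ and $x=x(z)$. Let $\gamma$ be a chain going from $\sigma z$ to $z$ which avoids
the ramification points and $x^{-1}(\cP)$. We write $I=I_z=\frac12\int_\gamma$, and $I^n$ for
this integration performed on the last $n$ variables. A prime denotes $\partial_x$. The only
divergent integral is $I^2\om_{0,2}$, which we replace by
\begin{equation}\label{eq-S0}
I^2\om_{0,2}:=2S_0:=\lim_{z_1\to z}\left(I_{z_1}I_z\,\om_{0,2}-\tfrac12\log(x(z_1)-x)\right).
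\end{equation}

\begin{definition}
The perturbative partition function and wave function are
\[
\Zp=\exp\sum_{h\geq0}\hbar^{2h-2}F_h,\qquad
\psi[\gamma]=\exp\sum_{h\geq0,\,n\geq1}\frac{\hbar^{2h-2+n}}{n!}\,I^n\om_{h,n}.
\]
We put $\psi_\pm=\psi[\pm\gamma]$, with the same determination of $S_0$ for both signs.
\end{definition}

Double integrals of $\om_{0,2}$ along two chains are well defined, symmetric and bilinear modulo
$2\pi\ii\mathbb Z$. Thus $e^{S_0}$ is defined up to a root of unity. Since $\om_{0,2}=d_1d_2\log E$,
where $E$ is the prime form \cite{Fay}, $e^{S_0}$ is a constant multiple of
$E(z,\sigma z)^{-1/4}$, with $E$ written in the coordinate $x$ at both points. In local
coordinates, $E$ is holomorphic and vanishes only when its arguments coincide on $\Sigma$, and
then to first order. Hence $e^{S_0}$ is locally a non-vanishing holomorphic function of $z$,
multiplied by
\begin{equation}\label{eq-S0-local}
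(x-u)^{-\frac14}\ \text{ above a branch point }u,\qquad
x^{-\frac12+\frac{n_\infty}4}\ \text{ above }\infty,\qquad 1\ \text{ elsewhere}.
\end{equation}

\subsection{The PDE}

\begin{proposition}\label{prop-PDE}
For every $\gamma$,
\begin{equation}\label{eq-PDE}
\left[\hbar^2\partial_x^2-\hbar^2\cD(x)-\big(f(x)-\cD(x)F_0\big)\right]\Zp\psi[\gamma]=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $S=\log\psi[\gamma]$. For a second point $z_0$, with $\xi=x(z_0)$, define
\[
J=\sum_{h,n\geq0}\frac{\hbar^{2h-1+n}}{n!}\,\frac{I^n\om_{h,n+1}(z_0,\cdot)}{d\xi},\qquad
K=\sum_{h,n\geq0}\frac{\hbar^{2h+n}}{n!}\,\frac{I^n\om_{h,n+2}(z_0,\sigma z_0,\cdot)}{d\xi^2}.
\]
The form $I\om_{0,2}(z_0,\cdot)$ has simple poles at $z$ and $\sigma z$ with residues
$\pm\frac12$. By (TR1), $J$ is odd and $K$ is even under $z_0\mapsto\sigma z_0$. So $\Pi=J^2-K$
is a rational function of $\xi$ at each order in $\hbar$. By \eqref{eq-E},
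\[
\Pi=-\sum_{h,n\geq0}\frac{\hbar^{2h-2+n}}{n!}\,\frac{I^n\mathcal E_{h,n}(z_0;\cdot)}{d\xi^2},
\]
so (TR2) shows that $\Pi$ has poles only at $\xi=x$ and in $\cP$.

For $z_0$ near $z$, write $J=\frac1{2(\xi-x)}+\hat J(\xi,x)$, with $\hat J$ holomorphic. We have
$\partial_xI\om=\om^\odd(z)/dx$ for any one-form $\om$. Applying this term by term, with
\eqref{eq-S0} and \eqref{eq-linear} for the terms involving $\om_{0,2}$, gives
\[
S'=\hat J(x,x),\qquad \partial_x\hat J(\xi,x)\big|_{\xi=x}=-K\big|_{z_0=z}.
\]
Thus $S''=\partial_\xi\hat J-K$ at $\xi=x$, and
\[
\Pi=\frac1{4(\xi-x)^2}+\frac{S'}{\xi-x}+\big(S''+S'^2\big)+O(\xi-x).
\]
The partial fraction decomposition of $\Pi$ now yields $S''+S'^2=\sum_P[\Pi]_P(x)$.

Finally write $J=\hbar^{-1}y+\tilde J$. The functions $\tilde J^2$ and $K$ are holomorphic above
each $X_\nu$ and vanish above $\infty$. Hence, by \eqref{eq-D},
\[
\hbar^2\sum_P[\Pi]_P=f+\hbar\sum_P[2y\tilde J]_P
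=f+\hbar^2\,\cD\left(\log\Zp+S-\hbar^{-2}F_0\right),
\]
which is \eqref{eq-PDE}.
\end{proof}

\section{The non-perturbative wave functions and their quantum curve}\label{sec-np}

\subsection{Definitions}

\begin{definition}
For $\rho\in\mathbb C^g$, let
\[
Z=\sum_{k\in\mathbb Z^g}e^{\frac{2\pi\ii}\hbar k\cdot\rho}\,\Zp(\epsilon+\hbar k),\qquad
\Psi[\gamma]=\frac1Z\sum_{k\in\mathbb Z^g}e^{\frac{2\pi\ii}\hbar k\cdot\rho}\,
\big(\Zp\psi[\gamma]\big)(\epsilon+\hbar k),
\]
and $\Psi_\pm=\Psi[\pm\gamma]$.
\end{definition}

These sums have their usual meaning as trans-series. Put $s=I\om_{0,1}$, $\mu=I\eta$ and
$v=(\rho+\phi)/\hbar$. By (TR3), $\partial_\epsilon F_0=2\pi\ii\phi$,
$\partial_\epsilon^2F_0=2\pi\ii\tau$ and $\partial_\epsilon s=2\pi\ii\mu$. Taylor expansion in
$\hbar k$ turns the $k$-th term of $Z\Psi_\pm$ into
\[
e^{\hbar^{-2}F_0+F_1\pm\hbar^{-1}s+S_0}\;e^{\pi\ii k\cdot\tau k+2\pi\ii k\cdot(v\pm\mu)}\,
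\big(1+O(\hbar)\big),
\]
where the coefficients of the last factor are polynomials in $k$. At each order in $\hbar$ the
sum over $k$ converges normally to a combination of derivatives of the Riemann theta function
$\theta$. We obtain
\begin{equation}\label{eq-WKB}
Z=e^{\hbar^{-2}F_0+F_1}\big(\theta(v)+O(\hbar)\big),\qquad
\Psi_\pm=e^{\pm s/\hbar}\alpha_\pm,\qquad
\alpha_\pm=e^{S_0}\left(\frac{\theta(v\pm\mu)}{\theta(v)}+O(\hbar)\right).
\end{equation}
By (TR1), the coefficients of the power series $e^{-S_0}\alpha_\pm$ are locally meromorphic in
$z$, with poles only at the ramification points, and they depend holomorphically on the
parameters where $\theta(v)\neq0$.

In these series $v$ is treated as an independent variable. If $\cD^0$ denotes $\cD$ taken at fixed
$v$, the chain rule reads
\begin{equation}\label{eq-chain}
\hbar\cD=(\cD\phi)\cdot\partial_v+\hbar\cD^0 .
\end{equation}

We call $v$ \emph{generic} if $\theta(v)\neq0$ and $z\mapsto\theta(v+\mu(z))$ has $g$ simple zeros
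whose projections are distinct and are neither branch points nor points of $\cP$. Up to a
half-period, $\mu$ is the Abel map based at a ramification point. By Riemann's theorem and Jacobi
inversion \cite[Chapter II, \S3]{Mumford}, every $v$ outside a proper analytic subset is generic.
We work with generic $v$ from now on. Since $-\mu(z)\equiv\mu(\sigma z)$ modulo periods, the zeros
of $\theta(v-\mu)$ are the images under $\sigma$ of those of $\theta(v+\mu)$. In particular
$S_\pm=\log\Psi_\pm$ is defined near $\cP$.

\subsection{Properties and main result}

Let
\begin{equation}\label{eq-H}
\cH(x)=f(x)+\hbar^2\,\cD(x)\left(\log Z-\hbar^{-2}F_0\right).
\end{equation}
This is a rational function with poles only in $\cP$. By \eqref{eq-WKB} and \eqref{eq-chain},
$\cH=f+O(\hbar)$.

\begin{lemma}\label{lem-prop}
The non-perturbative wave functions have the following properties.
\begin{itemize}
\item[(i)] They satisfy
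\begin{equation}\label{eq-PDE-np}
\left[\hbar^2\partial_x^2-\hbar^2\cD(x)-\cH(x)\right]\Psi[\gamma]=0 .
\end{equation}
\item[(ii)] Let $C$ be a closed chain of class $\sum_i(m_i\cA_i+n_i\cB_i)$ in $\Sigma$. Up to a
root of unity,
\[
\Psi[\gamma+2C]=e^{\lambda/\hbar}\,\Psi[\gamma],\qquad
\lambda=\oint_C\om_{0,1}-2\pi\ii\,n\cdot(\rho+\phi).
\]
The quantity $\lambda$ is annihilated by $\partial_x$ and $\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq-casimir}, the operator in \eqref{eq-PDE} does not involve $\epsilon$. It thus
annihilates every term of $Z\Psi[\gamma]$, and dividing by $Z$ gives (i).

For (ii), note that $I$ is replaced by $I+\oint_C$, and that it is enough to treat generators.
If $C$ is $\cA_i$ or a small loop, then only $s$ changes, by $\oint_C\om_{0,1}$. The resulting
factor is the same in all terms of the sum, because $e^{2\pi\ii k_i}=1$. If $C=\cB_i$, then
$\oint_C$ acts as $\partial_{\epsilon_i}$ by (TR3). By the binomial and Taylor formulas,
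$\Zp\psi[\gamma]$ then undergoes the shift $\epsilon_i\mapsto\epsilon_i+\hbar$. Relabelling $k$
produces the factor $e^{-2\pi\ii\rho_i/\hbar}$. Finally, $\lambda/2\pi\ii$ is an integer
combination of the $\epsilon_i$, the $\rho_i$ and the residues $T_{P,1}$.
\end{proof}

Define $A^\pm_{\infty,0}$ as the constant terms in the expansions of $S_\pm$ at $\infty^+$. Only
their sum is needed, and it is characterized by
$\exp(A^+_{\infty,0}+A^-_{\infty,0})=\lim x^{1-n_\infty/2}\,\Psi_+\Psi_-$.

\begin{theorem}[Quantum curve]\label{th-main}
The Wronskian $W=\hbar(\Psi_+'\Psi_--\Psi_-'\Psi_+)$ is the rational function
\begin{equation}\label{eq-W}
W(x)=w\,\frac{\prod_{j=1}^g(x-q_j)}{\prod_\nu(x-X_\nu)^{r_\nu}},\qquad
w=-(2-n_\infty)\,T_{\infty,r_\infty}\exp\left(A^+_{\infty,0}+A^-_{\infty,0}\right),
\end{equation}
where the $q_j$ are power series in $\hbar$ with distinct leading terms. The wave functions satisfy
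\begin{equation}\label{eq-QC}
\left[\hbar^2\partial_x^2-\hbar^2R(x)\,\partial_x-\hbar Q(x)-\cH(x)\right]\Psi_\pm=0,
\end{equation}
where $\cH$ is given by \eqref{eq-H}, $R=W'/W$ and
\begin{equation}\label{eq-Q}
Q(x)=\sum_{j=1}^g\frac{p_j}{x-q_j}
+\frac\hbar2\sum_{P\in\cP}\big[\cD_P(x)(S_++S_-)\big]_P
+\frac\hbar2\sum_\nu\frac{r_\nu\,(S_++S_-)'(X_\nu)}{x-X_\nu},
\end{equation}
with
\begin{equation}\label{eq-p}
p_j=-\hbar\,\partial_x\log\Psi_+\big|_{x=q_j}=-\hbar\,\partial_x\log\Psi_-\big|_{x=q_j}.
\end{equation}
Moreover, for $1\leq i\leq g$,
\begin{equation}\label{eq-apparent}
p_i^2=\cH(q_i)-\hbar p_i\Bigg[\sum_{j\neq i}\frac1{q_i-q_j}-\sum_\nu\frac{r_\nu}{q_i-X_\nu}\Bigg]
+\hbar\left[Q(x)-\frac{p_i}{x-q_i}\right]_{x=q_i}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem-compare}
This is Theorem 5.1 of \cite{MO} (we refer to the arXiv text), with one correction. The last sum
in \eqref{eq-Q} is absent there. It is empty if $f$ is a polynomial, and Section \ref{sec-ex} shows
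that it is needed in general. We have also made some conventions explicit. The factor $1/2\pi\ii$
in $\epsilon$ is the one required by the monodromy formulas of \cite{MO}. The derivative
$\partial_{T_{\nu,r_\nu+1}}$ is given a meaning by \eqref{eq-extra}. The condition
$r_\infty\geq1+n_\infty$ is needed for $w$ to be defined, and the genericity of $v$ is implicit in
the divisions by $Z$, $q_i-q_j$ and $q_i-X_\nu$.
\end{remark}

The proof occupies the next two subsections.

\subsection{Regularity at the branch points}

Let a dot denote $d/d\zeta$. The Airy equation $\hbar^2\ddot\chi=\zeta\chi$ has the formal solutions
\[
\chi_\pm(\zeta)=\zeta^{-\frac14}\,e^{\pm\frac2{3\hbar}\zeta^{3/2}}
\sum_{m\geq0}c_m\big(\pm\hbar\zeta^{-\frac32}\big)^m,\qquad c_0=1 .
\]
They satisfy $\hbar(\dot\chi_+\chi_--\dot\chi_-\chi_+)=2$, and a positive turn around $\zeta=0$
sends $\chi_\pm$ to $-\ii\chi_\mp$.

Near a branch point $u$, define $\zeta$ by $\frac23\zeta^{3/2}=\int_u^xy\,dx$. Since $u$ is a
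simple zero of $f$, the function $\zeta$ is holomorphic in $x$ and in the parameters, has a simple
zero at $x=u$, and satisfies $\zeta\zeta'^2=f$. If $\delta$ is $\partial_x$ or $\cD$, the Airy
equation gives
\begin{equation}\label{eq-rule}
\hbar\delta\big(a\,\chi_\pm+b\,\hbar\dot\chi_\pm\big)
=\big(\hbar\,\delta a+\zeta\,(\delta\zeta)\,b\big)\,\chi_\pm
+\big(\hbar\,\delta b+(\delta\zeta)\,a\big)\,\hbar\dot\chi_\pm .
\end{equation}

\begin{lemma}\label{lem-Airy}
Take any determination of $(\Psi_+,\Psi_-)$ near $u$. There are non-zero constants $\kappa_\pm$, a
quantity $\lambda$ as in Lemma \ref{lem-prop}, and power series $a=\sum_m\hbar^ma_m$,
$b=\sum_m\hbar^mb_m$ whose coefficients are holomorphic at $x=u$, such that
\begin{equation}\label{eq-Airy-form}
\kappa_\pm\,e^{\mp\lambda/2\hbar}\,\Psi_\pm=a\,\chi_\pm(\zeta)+b\,\hbar\dot\chi_\pm(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $a$ and $b$ exist and are meromorphic. Write $\gamma=\gamma_0+C$, where
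$\gamma_0$ is a small half-circle from $\sigma z$ to $z$ and $C$ is closed. Let $\lambda$ and $n$
be attached to $C$ as in Lemma \ref{lem-prop}, and put
$\tilde\Psi_\pm=e^{\mp\lambda/2\hbar}\Psi_\pm$. These series still satisfy \eqref{eq-PDE-np}. Since
$s=\frac23\zeta^{3/2}+\frac12\oint_C\om_{0,1}$, they read
\begin{equation}\label{eq-tilde}
\tilde\Psi_\pm=e^{\pm\frac2{3\hbar}\zeta^{3/2}}\,e^{\pm\pi\ii\,n\cdot v}\,\alpha_\pm .
\end{equation}
When $x$ turns once around $u$, the chain $\gamma_0$ becomes $-\gamma_0$, up to a small loop which
does not contribute. Hence $\pm\gamma$ becomes $\mp\gamma\pm2C$. By Lemma \ref{lem-prop}(ii),
$\tilde\Psi_\pm$ becomes a constant multiple of $\tilde\Psi_\mp$. The product of the two constants
is $-1$, because two turns change the sign of $\tilde\Psi_\pm$ by \eqref{eq-S0-local}. After
rescaling $\tilde\Psi_-$, we may assume that both constants are $-\ii$, as they are for $\chi_\pm$.

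The two equations $\tilde\Psi_\pm=a\chi_\pm+b\hbar\dot\chi_\pm$ have the unique solution
\[
a=\tfrac\hbar2\big(\dot\chi_+\tilde\Psi_--\dot\chi_-\tilde\Psi_+\big),\qquad
b=\tfrac12\big(\chi_-\tilde\Psi_+-\chi_+\tilde\Psi_-\big).
\]
The exponentials cancel by \eqref{eq-tilde}, so $a$ and $b$ are power series in $\hbar$ with
coefficients meromorphic in $\sqrt{x-u}$. They are invariant under the turn. Their coefficients are
therefore meromorphic in $x$.

We now exclude poles. Insert $\tilde\Psi_\pm=a\chi_\pm+b\hbar\dot\chi_\pm$ into
\eqref{eq-PDE-np}, and use \eqref{eq-rule} and $\zeta\zeta'^2=f$. The coefficients of $\chi_\pm$
and of $\hbar\dot\chi_\pm$ must vanish separately. After division by $\hbar$, this gives
\begin{align}
2\zeta\zeta'\,b'+\big((\zeta\zeta')'-\zeta\,\cD\zeta\big)\,b&=\cL a,\label{eq-b}\\
2\zeta'\,a'+\big(\zeta''-\cD\zeta\big)\,a&=\cL b,\label{eq-a}
\end{align}
where $\cL=\hbar\cD+\hbar^{-1}(\cH-f)-\hbar\partial_x^2$. By \eqref{eq-chain}, $\cL$ is a power
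series in $\hbar$ of differential operators with coefficients holomorphic at $x=u$. Its leading
term differentiates only in $v$, so it does not increase the order of a pole at $x=u$.

Assume that $a_l$ and $b_l$ are holomorphic for $l<m$, jointly in $x$ and the parameters. Let
$d_a,d_b\geq0$ be the orders of the poles of $a_m,b_m$ along $x=u$, and take the coefficient of
$\hbar^m$ in both equations.
\begin{itemize}
\item If $d_b>0$, the left side of \eqref{eq-b} has a pole of order exactly $d_b$, because the
leading coefficient of $b_m$ is multiplied by $(1-2d_b)\zeta'(u)^2\neq0$. Hence $d_a\geq d_b$.
\item If $d_a>0$, the left side of \eqref{eq-a} has a pole of order exactly $d_a+1$. Hence
$d_b>d_a$.
\end{itemize}
Each of these two cases implies the other, and their conclusions are incompatible. So $d_a=d_b=0$,
and the lemma follows by induction on $m$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}

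\paragraph{The differential equation.}
Let $V=\hbar^3(\Psi_+'\Psi_-''-\Psi_-'\Psi_+'')$. Cramer's rule gives
\begin{equation}\label{eq-Cramer}
\hbar^2W\,\Psi_\pm''-\hbar^2W'\,\Psi_\pm'-V\,\Psi_\pm=0 .
\end{equation}
This is \eqref{eq-QC} with $R=W'/W$ and $\hbar Q=V/W-\cH$. The exponentials $e^{\pm s/\hbar}$
cancel in $W$ and $V$, which are polynomials in $\hbar$, $y$, $\alpha_\pm$ and their
$x$-derivatives. Explicitly,
\begin{equation}\label{eq-W-alpha}
W=2y\,\alpha_+\alpha_-+\hbar(\alpha_+'\alpha_--\alpha_-'\alpha_+),\qquad V=fW+O(\hbar).
\end{equation}
In particular $Q$ contains no negative power of $\hbar$.

\paragraph{Rationality.}
Near a branch point, Lemma \ref{lem-Airy} and \eqref{eq-rule} show that $\hbar\Psi_\pm'$ and
$\hbar^2\Psi_\pm''$ also have the form \eqref{eq-Airy-form}, with holomorphic coefficients. Since
the Wronskian of $\chi_\pm$ is constant, every determination of $W$ and $V$ is holomorphic at the
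branch points. Near $X_\nu$ the $\alpha_\pm$ are holomorphic, so every determination of $W$ and $V$
is meromorphic, with a pole of order at most $r_\nu$ and $3r_\nu$ respectively. Loops around the
branch points and the $X_\nu$ generate the fundamental group of their complement in $\mathbb C$.
Hence $W$ and $V$ are single-valued.

At infinity, they grow at most like a fixed power of $x$, by \eqref{eq-S0-local}. So
$W\prod_\nu(x-X_\nu)^{r_\nu}$ and $V\prod_\nu(x-X_\nu)^{3r_\nu}$ are polynomials in $x$ over
$\mathbb C[[\hbar]]$. More precisely, $\alpha_+\alpha_-=\Psi_+\Psi_-$ and the first term of $W$ in
\eqref{eq-W-alpha} dominates at infinity. By \eqref{eq-times}, $W\sim w\,x^{r_\infty-3}$, so the
first polynomial has degree $g$ and leading coefficient $w$, by \eqref{eq-genus}. Modulo $\hbar$,
\[
W=2y\,e^{2S_0}\,\frac{\theta(v+\mu)\,\theta(v-\mu)}{\theta(v)^2},
\]
which has $g$ distinct simple zeros outside $\cP$ because $v$ is generic. They lift to roots
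$q_j\in\mathbb C[[\hbar]]$ by Hensel's lemma, and \eqref{eq-W} follows. Consequently $Q$ is
rational, with at most simple poles at the $q_j$ and all its other poles in $\cP$.

\paragraph{The points $q_i$.}
Let $p_i$ be the residue of $Q$ at $q_i$, and write $R=\frac1{x-q_i}+R_i$ and
$Q=\frac{p_i}{x-q_i}+Q_i$. In the expansion of \eqref{eq-QC} around $q_i$, the polar term gives
\[
\hbar\Psi_\pm'(q_i)=-p_i\,\Psi_\pm(q_i).
\]
If $\Psi_\pm(q_i)$ vanished, so would $\Psi_\pm'(q_i)$. Then $\theta(v\pm\mu)$ would have a double
zero, contrary to genericity. This proves \eqref{eq-p}. In the constant term of the expansion the
second derivatives cancel, and there remains
\[
\big(p_i^2+\hbar p_iR_i(q_i)-\hbar Q_i(q_i)-\cH(q_i)\big)\,\Psi_\pm(q_i)=0 .
\]
By \eqref{eq-W}, this is \eqref{eq-apparent}.

\paragraph{The points of $\cP$.}
Subtracting \eqref{eq-QC} from \eqref{eq-PDE-np} gives $Q=\hbar(\cD S_\pm-R\,S_\pm')$. Averaging
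over the two signs, with $G=S_++S_-=\log(\alpha_+\alpha_-)$, we find
\begin{equation}\label{eq-Q-local}
Q=\tfrac\hbar2\,\big(\cD G-R\,G'\big).
\end{equation}
Near $X_\nu$, the function $G$ is holomorphic in $x$ and in the parameters. The operators $\cD_P$
with $P\neq X_\nu$ have holomorphic coefficients there, and $R=-r_\nu/(x-X_\nu)+O(1)$. Hence
\[
[Q]_\nu=\frac\hbar2\,[\cD_\nu G]_\nu+\frac\hbar2\,\frac{r_\nu\,G'(X_\nu)}{x-X_\nu}.
\]
Near infinity, $G+(1-\frac{n_\infty}2)\log x$ is holomorphic in $z$ and in the parameters. So
$RG'$ and the $\cD_\nu G$ tend to zero, and $[Q]_\infty=\frac\hbar2[\cD_\infty G]_\infty$. Adding
up all the principal parts of $Q$ gives \eqref{eq-Q}. \qed

\section{An example}\label{sec-ex}

We check \eqref{eq-Q} in a case where $Q$ can be computed directly. Take $N=1$, $r_1=2$,
$r_\infty=1$ and $n_\infty=0$, so that $g=0$ and $\Psi_\pm=\psi_\pm$. With $t=x-X_1$,
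\[
f=\frac{T_{1,2}^2}{t^4}+\frac{2T_{1,1}T_{1,2}}{t^3}+\frac{T_{\infty,1}^2}{t^2},\qquad
\cD=\frac1t\,\partial_{X_1}+\frac{T_{1,2}}{t^2}\,\partial_{T_{1,2}} .
\]
The form $y\,dx$ depends on $x$, $X_1$ and $T_{1,2}$ only through $t/T_{1,2}$. Taking
\eqref{eq-S0} into account, $\Psi_\pm$ is $T_{1,2}^{-1/4}$ times a function of this ratio.
Therefore
\[
\cD\Psi_\pm=-\frac2t\,\Psi_\pm'-\frac1{4t^2}\,\Psi_\pm ,
\]
and the PDE \eqref{eq-PDE-np} is already the quantum curve, with
\[
R=-\frac2t,\qquad Q=-\frac\hbar{4t^2}.
\]
On the other hand, $G=S_++S_-$ satisfies
\[
\frac\hbar2\,[\cD G]_1=-\frac\hbar{4t^2}-\frac{\hbar\,G'(X_1)}t .
\]
The last sum in \eqref{eq-Q} is exactly what cancels the simple pole. It does not vanish in
general: from $\Psi_+\Psi_-=w/(2t^2y)+O(\hbar)$ we get $G'(X_1)=-T_{1,1}/T_{1,2}+O(\hbar)$.

\end{document}
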